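\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand\RR{\mathscr{R}}
\newcommand\LL{\mathcal{L}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fn{\mathfrak{n}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\ii{\mathrm{i}}
\newcommand\Lam{\Lambda}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\df{def}
\DeclareMathOperator\Poi{Poi}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{examp}[equation]{Example}

\title[Asymptotic dimensions of cyclotomic quiver Hecke algebras]{Asymptotic dimensions and large deviations for the blocks of cyclotomic quiver Hecke algebras}
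\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 17B67, 60F10, 60F05}
\keywords{Cyclotomic quiver Hecke algebras, Plancherel measure, Toda equations}

\begin{document}

\begin{abstract}
We determine how the dimension of the cyclotomic quiver Hecke algebra $\RR^\Lam(n)$ is distributed among its blocks as $n\to\infty$, for \emph{every} affine Cartan matrix and \emph{every} level. Typical blocks obey a Gaussian asymptotic formula governed by the masses of the affine Toda theory. Atypical blocks obey a large deviation principle of speed $\sqrt n$, whose rate is given by generalized minors of a finite dimensional simple group. As an application, we compute $\log\dim\RR^\Lam(n)$ up to $o(\sqrt n)$ in all affine types. Finally, we show that in indefinite type $\dim\RR^\Lam(n)$ grows like $(n!)^2$ rather than $n!$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
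\tableofcontents

\section{Introduction}

To a symmetrizable generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$ and a dominant integral weight $\Lam$, the work of Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou} attaches finite dimensional algebras $\RR^\Lam(n)=\bigoplus_{|\beta|=n}\RR^\Lam(\beta)$, where $\beta=\sum_i\beta_i\alpha_i$ runs over the positive root lattice $Q^+$. We refer to the summands as blocks. In affine type $A$ they include the blocks of the symmetric groups and of the Ariki--Koike algebras \cite{BK}. Exact expressions for their dimensions are known. Some are sums over tableaux or Young walls in particular types \cite{AP,APS,OP}, and that of Hu and Shi \cite{HS} is a signed sum over permutations valid in all types. These expressions do not show how large $\RR^\Lam(n)$ is, or which blocks account for most of it.

For symmetric groups the second question asks for the law of the core of a Plancherel random partition. Lulov--Pittel \cite{LP} and Ayyer--Sinha \cite{AS} studied cores of uniformly random partitions. The closest earlier work is that of Rostam \cite{Ros}. He proved a central limit theorem for the core under the \emph{Poissonised} Plancherel measure, and left the case of fixed $n$ aside. His proof depends on the determinantal process of \cite{BOO}, which is not available for a general Cartan matrix. To our knowledge the problem has remained open in the other affine types, and the large deviations have not been determined even for symmetric groups. In this paper we solve both problems for all affine types, twisted or not, and all levels.

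To state the results, let $A$ be affine with $|I|=r+1$. Let $a_i$ and $a_i^\vee$ be its marks and comarks, so that $\sum_ja_{ij}a_j=0=\sum_ia_i^\vee a_{ij}$. Put $h=\sum_ia_i$ and $p_i=a_i/h$, and assume that the level $\ell=\sum_ia_i^\vee\la\Lam,h_i\ra$ is positive. We shall see that
$$
\PP_n(\beta):=\frac{\prod_i(a_i^\vee)^{\beta_i}}{\ell^n\,n!}\,\dim\RR^\Lam(\beta),\qquad|\beta|=n,
$$
is a probability measure. In type $A$ it is the share of the block in the whole algebra. Equip $\R^I$ with the inner product $(y,y')_p=\sum_ip_iy_iy_i'$, and let $Y$ be the orthogonal complement of $\mathbf 1=(1,\dots,1)$. We record a block by the vector
$$
\eta=\eta(\beta):=\bigl(\beta_i/p_i-|\beta|\bigr)_{i\in I}\in Y .
$$
Let $M$ be the positive operator on $Y$ with $(M^2y)_j=\sum_ia_i^\vee a_{ij}y_i$. Its eigenvalues $m_1,\dots,m_r$ are, up to a common factor, the classical masses of affine Toda field theory \cite{Fr,FLO}. Our first main result concerns typical blocks.

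\begin{thm}\label{thmA}
As $n\to\infty$, uniformly in $\beta\in Q^+$ with $|\beta|=n$,
$$
\dim\RR^\Lam(\beta)=\frac{\ell^n\,n!}{\prod_i(a_i^\vee)^{\beta_i}}\cdot
\frac{(\prod_jm_j/\prod_ip_i)^{1/2}}{(16\,\ell n)^{r/4}}
\Bigl(\exp\Bigl(-\frac{\pi\,(\eta,M\eta)_p}{4\sqrt{\ell n}}\Bigr)+o(1)\Bigr).
$$
\end{thm}

Normalize the invariant form by $(\alpha_i|\alpha_j)=a_i^\vee a_i^{-1}a_{ij}$, and let $\df(\beta)=(\Lam|\beta)-\frac12(\beta|\beta)$ be the defect.

\begin{cor}\label{corA}
Under $\PP_n$, the variable $(\ell n-h\df(\beta))/\sqrt{\ell n}$ converges in law to $\frac1\pi\sum_jm_jZ_j^2$, where the $Z_j$ are independent standard Gaussian variables.
\end{cor}

For symmetric groups $n-h\df(\beta)$ is the size of the $h$-core, and the limit is the one found in \cite[Theorem C]{Ros}.

Theorem \ref{thmA} gives the order of a block only when $|\eta|=O(n^{1/4})$, whereas $|\eta|$ can be of order $\sqrt n$. Our second main result treats this larger scale. It involves an explicit function $\psi:Y\to\R$, given in Definition \ref{psi}, which depends on $A$ alone. We write $\beta\cdot y=\sum_i\beta_iy_i$, and $\EE_n$ for expectation under $\PP_n$.

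\begin{thm}\label{thmB}
For every $y\in Y$,
$$
\lim_{n\to\infty}\frac1{\sqrt{\ell n}}\log\EE_n\,e^{\beta\cdot y}=\psi(y).
$$
Consequently $\eta/\sqrt{\ell n}$ satisfies a large deviation principle under $\PP_n$, with speed $\sqrt{\ell n}$ and good rate function $\psi^*(x)=\sup_{y\in Y}\bigl((x,y)_p-\psi(y)\bigr)$.
\end{thm}

In type $A$ the function $\psi$ is a linear combination of logarithms of Toeplitz determinants (Example \ref{exA}). Our third main result gives the growth of the whole algebra. In finite type it vanishes for large $n$, so only two cases remain.

\begin{thm}\label{thmC}
Let $A$ be indecomposable and symmetrizable, and suppose that $\la\Lam,h_i\ra\ne0$ for some $i$.
\begin{enumerate}
\item If $A$ is affine, put $\kappa=\prod_i(a_i^\vee)^{-p_i}$ and $y^\circ=(-\log(\kappa a_i^\vee))_{i\in I}$. Then
$$
\dim\RR^\Lam(n)=n!\,(\kappa\ell)^n\exp\bigl(\psi(y^\circ)\sqrt{\ell n}+o(\sqrt n)\bigr),
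$$
and $\psi(y^\circ)>0$ unless all $a_i^\vee$ are equal to $1$.
\item If $A$ is indefinite, there are $c,C>0$ such that
$$
c^n(n!)^2\le\dim\RR^\Lam(n)\le C^n(n!)^2\qquad\text{for all }n .
$$
Moreover, $\limsup_n(\dim\RR^\Lam(n)/(n!)^2)^{1/n}$ does not depend on $\Lam$.
\end{enumerate}
\end{thm}

We do not obtain asymptotics for individual blocks in the large deviation range, and we do not know whether the upper limit in (2) is a limit.

The proofs use no tableaux. By the categorification theorem of Kang and Kashiwara \cite{KK}, in the form given in \cite{OP,HS}, the dimensions are squared norms in a highest weight module. After Poissonisation, $\PP_n$ becomes the distribution of the weight in a coherent state of the principal Heisenberg algebra. Moving this state back to the highest weight vector turns every element of the Lie algebra into a rapidly oscillating loop, and the theorems are read off from these loops. The operator bounds we need are in the spirit of Goodman--Wallach \cite{GW}. The use of a pointwise triangular factorization adapted to the oscillation is familiar from the method of Deift--Zhou \cite{DZh}.

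The paper is arranged as follows. Section 2 collects the exact formulae and the loop realization. Section 3 contains the operator estimates. We prove Theorem \ref{thmA} in Section 4 and Theorem \ref{thmB} in Section 5. In Section 6 we prove Theorem \ref{thmC} and work out some examples.

\section{Preliminary}

In this section we express dimensions as norms, and then set up the affine notation. The letter $C$ denotes constants which do not depend on the parameters $n$ and $t$.

\subsection{Dimensions as norms}

Let $\fg$ be the derived Kac--Moody algebra of $A$, with generators $e_i,f_i,h_i$ and $\la\alpha_j,h_i\ra=a_{ij}$. Let $V=V(\Lam)$ be the irreducible module with highest weight vector $v$. It has a positive definite Hermitian form with $\|v\|=1$ and $e_i^*=f_i$ \cite[Theorem 11.7]{Kac}.

The algebra $\RR^\Lam(\beta)$, over any field, has orthogonal idempotents $e(\nu)$ with sum $1$, indexed by the words $\nu\in I^n$ with $\sum_k\alpha_{\nu_k}=\beta$. Put $f_\nu=f_{\nu_n}\cdots f_{\nu_1}$. The only fact about this algebra that we use is the following.

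\begin{prop}[{\cite[Proposition 3.3]{OP}, \cite[Theorem 1.1]{HS}, at $q=1$}]\label{dim}
We have
$$
\dim e(\nu)\RR^\Lam(\beta)e(\nu')=\la f_{\nu'}v,f_\nu v\ra
=\sum_{\substack{w\in\mathfrak S_n\\ w\nu=\nu'}}\ \prod_{k=1}^n\Bigl\la\Lam-\sum_{\substack{j<k\\ w(j)<w(k)}}\alpha_{\nu_j},\,h_{\nu_k}\Bigr\ra .
$$
\end{prop}

For $z\in\R_{>0}^I$ put $F_z=\sum_i\sqrt{z_i}\,f_i$ and $z^\beta=\prod_iz_i^{\beta_i}$. By Proposition \ref{dim}, the component of weight $\Lam-\beta$ of $F_z^{|\beta|}v$ has squared norm $z^\beta\dim\RR^\Lam(\beta)$. We define the power series
\begin{equation}\label{tau}
\tau_\Lam(t):=\sum_{n\ge0}\frac{\|F_z^nv\|^2}{(n!)^2}\,t^{2n}=\sum_{\beta\in Q^+}\frac{z^\beta\dim\RR^\Lam(\beta)}{(|\beta|!)^2}\,t^{2|\beta|},
\end{equation}
and write $\tau_i$ for the series of the $i$th fundamental weight $\Lam_i$.

Part (1) of the next lemma is, for $z=\mathbf 1$, the level reduction formula \cite[Theorem 1.3]{HS}. Part (2) is the usual link between highest weight modules and Toda equations \cite{LS}.

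\begin{lem}\label{hirota}
Let $\partial=\frac t2\frac d{dt}$. Then
\begin{enumerate}
\item $\tau_\Lam=\prod_i\tau_i^{\la\Lam,h_i\ra}$;
\item $\tau_j\,\partial^2\tau_j-(\partial\tau_j)^2=z_jt^2\prod_{i\ne j}\tau_i^{-a_{ij}}$ for each $j\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
A singular vector in a tensor product of such modules generates an irreducible submodule, since the form is positive definite. The product of two highest weight vectors $v\otimes v'$ is singular, and $e^{tF_z}(v\otimes v')=e^{tF_z}v\otimes e^{tF_z}v'$. This gives (1).

For (2), let $\Lam=\Lam_j$ and $v_k=F_z^kv/k!$. The vector $w=v_1\otimes v-v\otimes v_1$ is singular of weight $2\Lam_j-\alpha_j$, and $\|w\|^2=2z_j$. Moreover
$$
F_z^nw/n!=\sum_{k+l=n+1}(k-l)\,v_k\otimes v_l .
$$
Take squared norms, sum over $n$, and apply (1) to $2\Lam_j-\alpha_j$.
\end{proof}

\subsection{The principal realization}

From now until the end of Section 5, $A$ is affine and $\ell>0$. For $y\in\R^I$ we have $(M^2y)_j=h\sum_ip_i(\alpha_i|\alpha_j)y_i$. Hence $M^2$ is self-adjoint, vanishes on $\mathbf 1$, and is positive on $Y$. Also
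\begin{equation}\label{eta}
(\eta,M^2\eta)_p=h(\beta|\beta),\qquad \beta\cdot y=(\eta,y)_p\quad(y\in Y).
\end{equation}
Let $K=\sum_ia_i^\vee h_i$, and put
$$
E=\sum_i\sqrt{a_i^\vee}\,e_i,\qquad F=\sum_i\sqrt{a_i^\vee}\,f_i .
$$
Then $[E,F]=K$ acts on $V$ as $\ell$. So $\|F^nv\|^2=\ell^nn!$, and $\PP_n$ is a probability measure.

We use the principal realization of $\fg$ \cite[Chapter 8]{Kac}. There is a finite dimensional simple Lie algebra $\fa=\bigoplus_k\fa_k$, graded by a finite cyclic group, with an invariant form $(\,|\,)$, such that $\fg=\bigoplus_{k\in\mathbb Z}\fa_ke^{\ii k\theta}\oplus\mathbb CK$ and
$$
[Xe^{\ii j\theta},X'e^{\ii k\theta}]=[X,X']e^{\ii(j+k)\theta}+j\delta_{j,-k}(X|X')K .
$$
Here $e_i=E_ie^{\ii\theta}$ and $f_i=F_ie^{-\ii\theta}$. A compact form of $\fa$ gives an antilinear anti-involution $*$ with $E_i^*=F_i$, and $\|X\|^2=(X|X^*)$ is positive definite. On $V$, the adjoint of $Xe^{\ii k\theta}$ is $X^*e^{-\ii k\theta}$.

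Write $E=\bar Ee^{\ii\theta}$ and $F=\bar Fe^{-\ii\theta}$. The relation $[E,F]=K$ says that $[\bar E,\bar F]=0$ and $(\bar E|\bar F)=1$. For $y\in Y$, let $H_y$ be the Hermitian element of $\fa_0$ with $[H_y,F_i]=y_iF_i$ for all $i$. These elements span $\fa_0$. On the weight space $V_{\Lam-\beta}$, the element $H_y$ acts as $\beta\cdot y$ plus a constant independent of $\beta$.

\begin{lem}\label{mass}
We have $a_i^\vee(E_i|F_i)=p_i$, and for $y,y'\in Y$,
$$
[\bar E,[\bar F,H_y]]=H_{M^2y},\qquad(H_y|H_{y'})=(y,M^{-2}y')_p .
$$
\end{lem}

\begin{proof}
Put $H_i=[E_i,F_i]$. Then $[\bar E,[\bar F,H_y]]=-\sum_ia_i^\vee y_iH_i=H_{M^2y}$. By invariance, $(H_y|H_i)=-y_i(E_i|F_i)$. Since $\sum_ia_i^\vee H_i=0$, the vector $(a_i^\vee(E_i|F_i))_i$ is proportional to $(p_i)_i$. Its entries sum to $(\bar E|\bar F)=1$, so it equals $(p_i)_i$. Therefore $(H_y|H_{M^2y'})=(y,y')_p$.
\end{proof}

The cyclic element $\bar E$ is regular semisimple \cite[\S14.2]{Kac}. Its centralizer $\fs$ is a Cartan subalgebra containing $\bar F$, and is therefore $*$-stable. We obtain an orthogonal root decomposition $\fa=\fs\oplus\bigoplus_\gamma\fa^\gamma$, with $\gamma(\bar F)=\overline{\gamma(\bar E)}\ne0$. By Lemma \ref{mass}, $\fa_0$ lies in the image of $\ad\bar E$, so $\fa_0\perp\fs$. Put
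$$
\lambda(\theta)=e^{\ii\theta}\bar E+e^{-\ii\theta}\bar F\in\fs .
$$
For all but finitely many $\theta$ modulo $2\pi$, the Hermitian element $\lambda(\theta)$ is regular. It then determines the positive system $\{\gamma\mid\gamma(\lambda(\theta))>0\}$, with nilpotent subalgebra $\fn_\theta$ and fundamental weights $\varpi_k^\theta$. We write $\oint$ for the mean value over the circle.

\begin{dfn}\label{psi}
Write $(\lambda(\theta)|\,\cdot\,)=\sum_kc_k(\theta)\varpi_k^\theta$ on $\fs$, so that $c_k(\theta)>0$. Let $v_k^\theta$ be a unit highest weight vector of the fundamental $\fa$-module of weight $\varpi_k^\theta$, with its contravariant Hermitian form. For $y\in Y$ we define
$$
\psi(y):=\oint\sum_kc_k(\theta)\log\la e^{H_y}v_k^\theta,v_k^\theta\ra .
$$
\end{dfn}

Only finitely many positive systems occur, so $\psi$ is real analytic.

\section{Oscillating loops}

In this section we bound the action of a loop on $V$, and describe the coherent states which encode $\PP_n$.

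\subsection{Energy bounds}

Let $N$ act on $V_{\Lam-\beta}$ as $|\beta|$. Let $\LL$ be the space of smooth loops $x(\theta)=\sum_kx_ke^{\ii k\theta}$ with $x_k\in\fa_k$, and put $\|x\|^2=\sum_k\|x_k\|^2$. We write $x_{>0}$, $x_{\le0}$ and so on for parts of the Fourier series, and $\{x,x^\sharp\}$ for the pointwise bracket. For trigonometric polynomials acting on $V$,
\begin{equation}\label{comm}
[x,x^\sharp]=\{x,x^\sharp\}+\ell\sum_kk\,(x_k|x^\sharp_{-k}),\qquad[N,x]=\ii x'.
\end{equation}

\begin{lem}\label{energy}
We have $\|\eta(\beta)\|\le C|\beta|^{1/2}$ whenever $V_{\Lam-\beta}\ne0$. For trigonometric polynomials $x\in\LL$, for $w,w'\in V$ and for $t\ge1$,
\begin{align}
|\la xw,w'\ra|&\le C\|x\|\bigl(\|(N+1)^{1/2}w\|\,\|w'\|+\|w\|\,\|(N+1)^{1/2}w'\|\bigr),\label{form}\\
\|xw\|&\le C\bigl(\|x\|+t^{-1}\|x'\|\bigr)\,\|(N+t)^{1/2}w\| .\label{op}
\end{align}
\end{lem}

\begin{proof}
Let $\{X_b\}$ be a homogeneous orthonormal basis of the positive part of $\fg$. By the Casimir identity \cite[Corollary 2.6]{Kac}, the operator $\sum_bX_b^*X_b$ acts on $V_{\Lam-\beta}$ as a fixed positive multiple of $2(\Lam+\rho|\beta)-(\beta|\beta)$. Since $(\beta|\beta)\ge0$, we get
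$$
\sum_b\|X_bw\|^2\le C\la Nw,w\ra,\qquad(\beta|\beta)\le C|\beta| .
$$
By (\ref{eta}), the second inequality is the bound on $\eta$, and it controls the action of $x_0$. Together with the first inequality and Cauchy--Schwarz, it gives
$$
\|x_{\ge0}w\|\le C\|x\|\,\|(N+1)^{1/2}w\| .
$$
Applying this to $x$ and to $(x_{<0})^*$ proves (\ref{form}).

Now let $g=x_{<0}$ and $B=\|x\|+t^{-1}\|x'\|$. Then $\|gw\|^2=\|g^*w\|^2+\la[g^*,g]w,w\ra$. By Cauchy--Schwarz, $\sum_k\|x_k\|\le C\sqrt t\,B$, and hence $\|\{g^*,g\}\|\le C\sqrt t\,B^2$. The scalar term of $[g^*,g]$ is at most $\ell tB^2$. Thus (\ref{op}) follows from (\ref{form}).
\end{proof}

Let $V^\infty$ be the Fr\'echet space of vectors in the Hilbert completion of $V$ on which all powers of $N$ are defined. By (\ref{comm}) and (\ref{op}), the space $\LL$ acts continuously on $V^\infty$, and (\ref{comm})--(\ref{op}) remain valid there.

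A family of loops in $\LL$ depending on $t\ge1$ is called \emph{moderate} if its $j$th derivative in $\theta$ has norm $O(t^j)$ for each $j\ge0$. For such a family $x$ and an integer $s\ge0$, the same two formulae give
$$
\|(N+t)^sxw\|\le C\|(N+t)^{s+1/2}w\|\le Ct^{-1/2}\|(N+t)^{s+1}w\| .
$$
By induction, any moderate families $x^{(1)},\dots,x^{(k)}$ satisfy
\begin{equation}\label{moderate}
\|(N+t)^sx^{(1)}\cdots x^{(k)}v\|\le Ct^{s+k/2}.
\end{equation}
By Cauchy--Schwarz this also holds for $s=1/2$.

\subsection{Coherent states}

Since $[E,F]=\ell$, the module $V$ is the tensor product of the harmonic oscillator $\mathbb C[F]$ with $\ker E$. The operator $N$ is the sum of the number operator of the first factor and a non-negative operator on the second. Hence the unitary group $U_t=\exp t(F-E)$, which translates the oscillator, acts smoothly on $V^\infty$. Put
$$
u_t:=U_tv=e^{-\ell t^2/2}e^{tF}v .
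$$
The component of $u_t$ in $V_{\Lam-\beta}$ has squared norm
\begin{equation}\label{poisson}
\mathbf P_t(\beta):=\Poi_{\ell t^2}(|\beta|)\,\PP_{|\beta|}(\beta),\qquad\Poi_a(n):=e^{-a}a^n/n! .
\end{equation}
We write $\mathbf E_t$ for expectation under $\mathbf P_t$.

For a smooth loop $x$ in $\fa$, define
$$
x^t(\theta)=\exp\bigl(t\ad(e^{\ii\theta}\bar E-e^{-\ii\theta}\bar F)\bigr)x(\theta),\qquad\chi(x)=\oint(\lambda|x).
$$
The map $x\mapsto x^t$ preserves $\LL$ and pointwise norms. It fixes the $\fs$-component, and it multiplies the $\fa^\gamma$-component by $e^{\ii t\varphi_\gamma}$, where
\begin{equation}\label{phase}
\varphi_\gamma(\theta)=2\operatorname{Im}\bigl(e^{\ii\theta}\gamma(\bar E)\bigr),\qquad\varphi_\gamma'(\theta)=\gamma(\lambda(\theta)).
\end{equation}
In particular $\chi(x^t)=\chi(x)$, and $x^t$ is moderate for each fixed $x\in\LL$.

\begin{lem}\label{conj}
For $x\in\LL$ and $t\in\R$ we have $U_t^{-1}xU_t=x^t+\ell t\chi(x)$ on $V^\infty$. Consequently, writing $\mathring x=x-\ell t\chi(x)$, any fixed $x^{(1)},\dots,x^{(k)}\in\LL$ satisfy
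$$
\|\mathring x^{(1)}\cdots\mathring x^{(k)}u_t\|\le Ct^{k/2}\qquad(t\ge1).
$$
\end{lem}

\begin{proof}
By (\ref{comm}), $[E-F,x^t]=\frac d{dt}x^t+\ell\chi(x)$. So $U_t(x^t+\ell t\chi(x))U_t^{-1}w$ has derivative zero for every $w\in V^\infty$. The estimate then follows from (\ref{moderate}).
\end{proof}

\section{The dimensions of typical blocks}

In this section we first prove a central limit theorem for $\mathbf P_t$. We then bound its characteristic function on the whole torus, and deduce Theorem \ref{thmA}.

\subsection{A central limit theorem}

\begin{prop}\label{clt}
Under $\mathbf P_t$, as $t\to\infty$, the pair
$$
\Bigl(\frac{|\beta|-\ell t^2}{\sqrt\ell\,t},\ \frac{\eta}{\sqrt{\ell t}}\Bigr)
$$
converges in law to a pair of independent centred Gaussian variables, with variance $1$ and covariance operator $\frac2\pi M^{-1}$ respectively.
\end{prop}

\begin{proof}
Fix $y\in Y$, and put $H=H_y$ and $x=H^t$. Since $\chi(H)=0$, the moments of $H$ in the state $u_t$ are $S_k=\la x^kv,v\ra$, where $x^k$ now denotes the $k$th power of the Hermitian operator $x$. The zeroth Fourier coefficient of $x$ acts on $v$ by a bounded scalar, and $x_{>0}v=0$. So by (\ref{moderate}),
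$$
S_k=\sum_{a+b=k-2}\la x^a[x_{>0},x]x^bv,v\ra+O(t^{(k-1)/2}).
$$
We have $[x_{>0},x]=q+\ell\sigma_t$, where $q=\{x_{>0},x\}$ and $\sigma_t=\frac12\sum_j|j|\,\|x_j\|^2$. As $x$ is pointwise bounded, $\|q\|\le C$. By (\ref{form}) and (\ref{moderate}), $\la qx^bv,x^av\ra=O(t^{(k-1)/2})$. Thus $S_1=O(1)$, and for $k\ge2$,
\begin{equation}\label{rec}
S_k=(k-1)\ell\sigma_tS_{k-2}+O(t^{(k-1)/2}).
\end{equation}

Next we compute $\sigma_t$. Let $g_j$ be the Fourier coefficients of $e^{\ii t\varphi_\gamma}$. Differentiating $k$ times shows that $\sum_j(j/t)^k|g_j|^2\to\oint(\varphi_\gamma')^k$ for every $k$. By the method of moments,
$$
\frac1t\sum_j|j|\,|g_j|^2\longrightarrow\oint|\varphi'_\gamma|=\frac4\pi|\gamma(\bar E)| .
$$
The operator $\ad\bar E\ad\bar F$ acts on $\fa^\gamma$ as $|\gamma(\bar E)|^2$. Writing $H^\gamma$ for the root components of $H$, Lemma \ref{mass} therefore gives
$$
\frac{\sigma_t}t\longrightarrow\frac2\pi\sum_\gamma|\gamma(\bar E)|\,\|H^\gamma\|^2=\frac2\pi(H_{My}|H_y)=\frac2\pi(y,M^{-1}y)_p .
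$$
By (\ref{rec}), the moments of $H/\sqrt{\ell t}$ converge to those of a centred Gaussian variable with this variance. Since $y$ is arbitrary, the second coordinate has the stated limit.

Finally, denote the first coordinate by $Z$, and fix $a\in\R$. By (\ref{poisson}),
$$
e^{aZ}\mathbf P_t=(e^{a^2/2}+o(1))\,\mathbf P_{t'},\qquad t'=t\,e^{a/(2\sqrt\ell\,t)}\sim t .
$$
So for bounded continuous $g\ge0$, the expectation $\mathbf E_t[e^{aZ}g(\eta/\sqrt{\ell t})]$ tends to $e^{a^2/2}$ times the Gaussian mean of $g$. The continuity theorem for Laplace transforms gives the joint convergence.
\end{proof}

\subsection{Decay of the characteristic function}

For $\vartheta\in[-\pi,\pi]^I$ put $\phi_t(\vartheta)=\mathbf E_te^{\ii\beta\cdot\vartheta}$. Write $\vartheta=\omega\mathbf 1+y$ with $y\in Y$, and note that $|\omega|\le\pi$.

\begin{prop}\label{decay}
For $t\ge1$ we have
$$
|\phi_t(\vartheta)|\le C(1+t|\omega|)^{-3/2}(1+\sqrt t\,\|y\|)^{-r-1}.
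$$
\end{prop}

\begin{proof}
Let $D$ be the unitary operator acting on $V_{\Lam-\beta}$ as $e^{\ii\beta\cdot\vartheta}$. Then $\phi_t=\la Du_t,u_t\ra$. Put $\xi_i=\sqrt{a_i^\vee}\,e_i-p_i\ell t$. By Lemma \ref{mass}, both $\xi_i$ and $\xi_i^*$ are of the form $\mathring x$. From $e_iD=e^{\ii\vartheta_i}De_i$ we get
\begin{equation}\label{shift}
p_i\ell t\,(e^{\ii\vartheta_i}-1)D=\xi_iD-e^{\ii\vartheta_i}D\xi_i .
\end{equation}
Apply this $k$ times. By Lemma \ref{conj}, we obtain $(t|e^{\ii\vartheta_i}-1|)^k|\phi_t|\le Ct^{k/2}$. As $\|y\|\le C\max_i|e^{\ii\vartheta_i}-1|$, it follows that for every $k$,
\begin{equation}\label{first}
|\phi_t|\le C_k(1+\sqrt t\,\|y\|)^{-k}.
\end{equation}

Now let $b=\sum_i\xi_i=E-\ell t$ and $\zeta=\sum_ip_i(e^{\ii\vartheta_i}-1)$. Summing (\ref{shift}) gives
\begin{equation}\label{shift2}
\ell t\zeta D=bD-e^{\ii\omega}Db-\sum_i(e^{\ii\vartheta_i}-e^{\ii\omega})D\xi_i .
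\end{equation}
Here $bu_t=0$ and $\|(b^*)^ju_t\|^2=\ell^jj!$. Moreover $[b,\xi_i]=\sqrt{a_i^\vee}[E,e_i]$ is a fixed loop on which $\chi$ vanishes, so $\|b\xi_iu_t\|\le C\sqrt t$. Since $|e^{\ii\vartheta_i}-e^{\ii\omega}|\le C\|y\|$, applying (\ref{shift2}) twice yields
$$
(t|\zeta|)^2|\phi_t|\le C(1+\sqrt t\,\|y\|)^2 .
$$
Because $\sum_ip_iy_i=0$, we have $\zeta=e^{\ii\omega}-1+O(\|y\|^2)$. Hence $|\omega|\le C(|\zeta|+\|y\|^2)$, and
$$
|\phi_t|\le C(1+t|\omega|)^{-2}(1+\sqrt t\,\|y\|)^4 .
$$
Multiply the $3/4$ power of this bound by the $1/4$ power of (\ref{first}) with $k=4(r+4)$.
\end{proof}

\medskip\noindent
\textbf{Proof of Theorem \ref{thmA}.}
Choose $t$ with $\ell t^2=n$, so that $\ell t=\sqrt{\ell n}$. Let $dy$ be the Euclidean measure of $(\,,\,)_p$ on $Y$. Then $d\vartheta=\prod_ip_i^{-1/2}\,d\omega\,dy$. For $|\beta|=n$, Fourier inversion gives
$$
\mathbf P_t(\beta)=\frac{\prod_ip_i^{-1/2}}{(2\pi)^{r+1}}\int\phi_t(\vartheta)\,e^{-\ii n\omega}e^{-\ii(\eta,y)_p}\,d\omega\,dy .
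$$
Substitute $\omega=\omega'/\sqrt n$ and $y=y'/\sqrt{\ell t}$. By Proposition \ref{clt},
$$
\phi_t(\vartheta)e^{-\ii n\omega}\longrightarrow\exp\Bigl(-\frac{\omega'^2}2-\frac1\pi(y',M^{-1}y')_p\Bigr).
$$
By Proposition \ref{decay}, this convergence is dominated, so it holds in $L^1$. Hence, uniformly in $\beta$,
$$
\mathbf P_t(\beta)=\frac{(\det M/\prod_ip_i)^{1/2}}{\sqrt{2\pi n}\,(4\ell t)^{r/2}}\Bigl(\exp\Bigl(-\frac{\pi(\eta,M\eta)_p}{4\ell t}\Bigr)+o(1)\Bigr).
$$
It remains to divide by $\Poi_n(n)\sim(2\pi n)^{-1/2}$.\qed

\medskip\noindent
\textbf{Proof of Corollary \ref{corA}.}
The vectors $\eta(\beta)$ with $|\beta|=n$ lie in a translate of a lattice of covolume $\prod_ip_i^{-1/2}$ in $Y$. By Theorem \ref{thmA} and Riemann sums, $\eta/(\ell n)^{1/4}$ is asymptotically Gaussian under $\PP_n$, with covariance $\frac2\pi M^{-1}$. By (\ref{eta}), $\ell n-h\df(\beta)=\frac12(\eta,M^2\eta)_p+O(\|\eta\|)$. The result follows.\qed

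\section{Large deviations}

In this section we prove Theorem \ref{thmB}, first for $\mathbf P_t$ and then for $\PP_n$.

\subsection{The Poissonised measure}

\begin{prop}\label{ldp}
For $y\in Y$ we have $\log\mathbf E_te^{\beta\cdot y}=\ell t\,\psi(y)+o(t)$ as $t\to\infty$.
\end{prop}

\begin{proof}
Let $H\in\fa_0$ be Hermitian, and put $w_t=e^Hu_t/\|e^Hu_t\|$. We shall find the limit of $\la Hw_t,w_t\ra/\ell t$.

\smallskip
\emph{Step 1: compactness.} By Jensen's inequality and Lemma \ref{conj},
$$
\|e^Hu_t\|\ge e^{\la Hu_t,u_t\ra}\ge e^{-C}.
$$
On vectors of height $n$ we have $|H|\le C\sqrt{n+1}$, by Lemma \ref{energy}. Also $\Poi_{\ell t^2}(n)\le2^{-n}$ for $n\ge8\ell t^2$. Hence $w_t\in V^\infty$ and
\begin{equation}\label{height}
\la Nw_t,w_t\ra\le Ct^2\qquad(t\ge1),
\end{equation}
uniformly for $H$ in a bounded set. By (\ref{form}), there is a bounded family $\Xi_t$ in the $L^2$-closure of $\LL$ such that, for $x\in\LL$,
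$$
\oint(\Xi_t|x)=\frac{\la xu_t,e^{2H}u_t\ra}{\ell t\,\|e^Hu_t\|^2}=\frac1{\ell t}\bigl\la(\Ad(e^H)x)w_t,w_t\bigr\ra .
$$
The loop $\Ad(e^H)\Xi_t$ represents the functional $x\mapsto\la xw_t,w_t\ra/\ell t$, so it is pointwise Hermitian. Let $\Xi$ be any weak limit point of $\Xi_t$ as $t\to\infty$. Then $\Ad(e^H)\Xi(\theta)$ is Hermitian for almost all $\theta$.

\smallskip
\emph{Step 2: the basic estimate.} Let $x\in\LL$ and $g=(x^t)_{\le0}$. Since $(x^t)_{>0}v=0$, two applications of Lemma \ref{conj} give
$$
xu_t=\ell t\chi(x)u_t+U_tgv=\bigl(\ell t\chi(x)-\ell t\chi(g)+g^{-t}\bigr)u_t .
$$
Thus $\oint(\Xi_t-\lambda|x)=\oint(\Xi_t|g^{-t})-\chi(g)$, and so
\begin{equation}\label{basic}
\Bigl|\oint(\Xi_t-\lambda|x)\Bigr|\le C\,\|(x^t)_{\le0}\| .
\end{equation}
The orthogonal projection of smooth $\fa$-valued loops onto $\LL$ commutes with $x\mapsto x^t$ and with $x\mapsto x_{\le0}$. It does not change the left side of (\ref{basic}). Hence (\ref{basic}) holds for every smooth loop $x$ in $\fa$.

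\smallskip
\emph{Step 3: identification of $\Xi$.} Take $x=f(\theta)X$, where $X\in\fa^\gamma$ and $f$ is smooth with compact support in $\{\theta\mid\gamma(\lambda(\theta))>0\}$. By (\ref{phase}), for $k\le0$ the phase $t\varphi_\gamma(\theta)-k\theta$ has derivative at least $c(t+|k|)$ on this support, with $c>0$. One integration by parts bounds the $k$th Fourier coefficient of $x^t$ by $C/(t+|k|)$. So the right side of (\ref{basic}) tends to zero. It follows that
$$
\Xi(\theta)\in\fs\oplus\fn_\theta\qquad\text{for almost all }\theta .
$$

Let $\Xi_\fs$ be the $\fs$-component of $\Xi$. Taking $x=Xe^{\ii k\theta}$ in (\ref{basic}), with $X\in\fs$ and $k>0$, shows that $\Xi_\fs-\lambda$ has no negative Fourier coefficients. Its constant term vanishes because $\fa_0\perp\fs$. On the other hand, $\Xi(\theta)$ is conjugate to a Hermitian element, so $\ad\Xi(\theta)$ has real spectrum. Thus every root is real on $\Xi_\fs(\theta)$, which means that $\Xi_\fs(\theta)$ is Hermitian. A Hermitian loop with only positive Fourier coefficients is zero. Therefore $\Xi(\theta)\in\lambda(\theta)+\fn_\theta$.

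In the simply connected group of $\fa$, write $e^H=k_\theta b_\theta$, where $k_\theta$ lies in the compact form and $b_\theta$ in the Borel subgroup of $\fs\oplus\fn_\theta$. Then $\Ad(b_\theta)\Xi(\theta)$ is Hermitian and lies in $\lambda(\theta)+\fn_\theta$. So it equals $\lambda(\theta)$, and
$$
\Ad(e^H)\Xi(\theta)=\Ad(k_\theta)\lambda(\theta).
$$
In particular the weak limit point is unique. Since $e^Hv_k^\theta$ is a multiple of $k_\theta v_k^\theta$, we conclude that
\begin{equation}\label{mean}
\frac{\la Hw_t,w_t\ra}{\ell t}\longrightarrow\oint\bigl(\Ad(k_\theta)\lambda(\theta)\,\big|\,H\bigr)=\oint\sum_kc_k(\theta)\frac{\la He^Hv_k^\theta,e^Hv_k^\theta\ra}{\|e^Hv_k^\theta\|^2}.
\end{equation}

\smallskip
\emph{Step 4: integration.} Apply (\ref{mean}) to $H=sH_y/2$ with $0<s\le1$. It says that
$$
\frac1{\ell t}\,\frac d{ds}\log\la e^{sH_y}u_t,u_t\ra\longrightarrow\frac d{ds}\psi(sy).
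$$
The left side is uniformly bounded, by (\ref{form}) and (\ref{height}). Integrate over $s$, and note that $\la e^{H_y}u_t,u_t\ra$ is a constant multiple of $\mathbf E_te^{\beta\cdot y}$.
\end{proof}

\subsection{Removing the Poissonisation}

Fix $y\in Y$, and take $z_i=a_i^\vee e^{y_i}$ in (\ref{tau}). Put $G_n=\EE_ne^{\beta\cdot y}$. Then
$$
G_n=\frac{\|F_z^nv\|^2}{\ell^nn!},\qquad\tau_\Lam(t)=e^{\ell t^2}\,\mathbf E_te^{\beta\cdot y}<\infty .
$$
Consider the probability measure on the non-negative integers
$$
\mathbf Q_t(n):=\frac{t^{2n}\|F_z^nv\|^2}{(n!)^2\,\tau_\Lam(t)}=\frac{\Poi_{\ell t^2}(n)\,G_n}{\mathbf E_te^{\beta\cdot y}} .
$$
Its mean is $\bar n(t)=\partial\log\tau_\Lam$, and its variance is $\partial^2\log\tau_\Lam$.

\begin{lem}\label{toda}
As $t\to\infty$ we have $\bar n(t)\sim\ell t^2$. Under $\mathbf Q_t$, the variable $(n-\bar n(t))/t$ converges in law to a centred Gaussian variable of variance $\ell$.
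\end{lem}

\begin{proof}
Put $q_j=y_j-\sum_ia_{ij}\log\tau_i$, so that $q=(q_j)_j\in Y$. Lemma \ref{hirota}(2) reads $\partial^2\log\tau_j=a_j^\vee t^2e^{q_j}$. With $e^q=(e^{q_j})_j$, it follows that
$$
\ddot q+\dot q/t=-4M^2e^q .
$$
Define
$$
T=(\dot q,M^{-2}\dot q)_p,\qquad W=4\sum_ip_i(e^{q_i}-1),\qquad\mathcal E=T/2+W .
$$
On $Y$, the function $W$ is non-negative and proper, and it vanishes only at $0$. We have $\dot{\mathcal E}=-T/t$. So $q$ and $\dot q$ are bounded for $t\ge1$, and $\int_1^\infty T\,dt/t<\infty$.

The function $J=(q,M^{-2}\dot q)_p$ is bounded. From $e^a-1\le ae^a$ and the differential equation,
$$
W\le4(q,e^q)_p=T-\frac1t\frac d{dt}(tJ).
$$
Dividing by $t$ and integrating by parts, we get $\int_1^\infty W\,dt/t<\infty$. Hence the non-increasing function $\mathcal E$ satisfies $\int_1^\infty\mathcal E\,dt/t<\infty$. So $\mathcal E\to0$, and $q\to0$.

By Lemma \ref{hirota}(1),
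$$
\partial^2\log\tau_\Lam=t^2\sum_j\la\Lam,h_j\ra a_j^\vee e^{q_j}\sim\ell t^2 .
$$
Integration gives $\bar n(t)\sim\ell t^2$. Since $\partial$ is differentiation with respect to $\log t^2$, Taylor's formula shows that the logarithm of the mean of $e^{a(n-\bar n(t))/t}$ tends to $\ell a^2/2$ for every real $a$. This proves the lemma.
\end{proof}

\medskip\noindent
\textbf{Proof of Theorem \ref{thmB}.}
For $\ell t^2=n$ we have $\Poi_n(n)G_n\le\mathbf E_te^{\beta\cdot y}$. So Proposition \ref{ldp} gives $\log G_n\le\sqrt{\ell n}\,\psi(y)+o(\sqrt n)$.

For the lower bound, choose $t$ with $\bar n(t)=n$. Then $\ell t\sim\sqrt{\ell n}$. Fix $\varepsilon>0$. By Lemma \ref{toda}, the $\mathbf Q_t$-measure of $[n,n+\varepsilon\sqrt n]$ is bounded away from zero for large $n$. So this interval contains an integer $n'$ with $\mathbf Q_t(n')\ge c_\varepsilon n^{-1/2}$. As $\Poi_{\ell t^2}(n')\le1$, Proposition \ref{ldp} gives
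$$
\log G_{n'}\ge\sqrt{\ell n}\,\psi(y)-o(\sqrt n).
$$
By (\ref{op}), $\|F_z^{k+1}v\|^2\le C(k+1)\|F_z^kv\|^2$. Thus $G_{k+1}\le CG_k$ for all $k$, and $\log G_n\ge\log G_{n'}-C\varepsilon\sqrt n$. Letting $\varepsilon\to0$ proves the first assertion.

Since $\psi$ is finite and differentiable on $Y$, the second assertion follows from the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}.\qed

\section{The growth of $\RR^\Lam(n)$}

In this section we prove Theorem \ref{thmC}, and then evaluate $\psi$ in some cases.

\subsection{The affine and indefinite types}

\medskip\noindent
\textbf{Proof of Theorem \ref{thmC}.}
(1) We have $y^\circ\in Y$, and $\prod_i(a_i^\vee)^{-\beta_i}=\kappa^ne^{\beta\cdot y^\circ}$ for $|\beta|=n$. Hence
$$
\dim\RR^\Lam(n)=n!\,(\kappa\ell)^n\,\EE_ne^{\beta\cdot y^\circ},
$$
and Theorem \ref{thmB} applies.

As $\fa_0\perp\fs$, we have $\la H_yv_k^\theta,v_k^\theta\ra=0$. By Jensen's inequality, each logarithm in Definition \ref{psi} is non-negative, and it vanishes only if $H_yv_k^\theta=0$. If this holds for all $k$, then the Hermitian element $H_y$ lies in $\fs\oplus\fn_\theta$, hence in $\fs$, and so $y=0$. Thus $\psi(y)>0$ for $y\ne0$. Finally, $y^\circ=0$ exactly when the coprime integers $a_i^\vee$ are all equal.

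(2) Sum the last expression of Proposition \ref{dim} over $\nu$ and $\nu'$. There are $|I|^nn!$ terms, each of absolute value at most $(Cn)^n$. This gives the upper bound.

The transpose of $A$ is also indefinite. By \cite[Theorem 4.3]{Kac}, there is $z\in\R_{>0}^I$ with $\sum_iz_ia_{ij}<0$ for all $j$. So for some $\varepsilon>0$, the operator $[F_z^*,F_z]=\sum_iz_ih_i$ is at least $\varepsilon(n+1)$ on vectors of height $n$. (For hyperbolic $A$, a special choice of $z$ gives the principal subalgebra of \cite{NO}.) Put $b_n=\|F_z^nv\|^2$. Then $b_1\ge\varepsilon$, and by Cauchy--Schwarz,
$$
b_{n+1}\ge\|F_z^*F_z^nv\|^2+\varepsilon(n+1)b_n\ge\frac{b_n^2}{b_{n-1}}+\varepsilon(n+1)b_n\qquad(n\ge1).
$$
By induction, $b_{n+1}/b_n\ge\varepsilon(n+1)^2/2$, so $b_n\ge(\varepsilon/2)^n(n!)^2$. Since $b_n\le(\max_iz_i)^n\dim\RR^\Lam(n)$, the lower bound follows.

Now take $z=\mathbf 1$, and let $R_i$ be the radius of convergence of $\tau_i$. All the $\tau_i$ have non-negative coefficients and constant term $1$. So the radius of convergence of a product of them is the least radius of its factors. By Lemma \ref{hirota}(2), $R_i\ge R_j$ whenever $a_{ij}<0$. As $A$ is indecomposable, all the $R_i$ have a common value $R$. By Lemma \ref{hirota}(1), $\tau_\Lam$ also has radius $R$. The upper limit is therefore $R^{-2}$, whatever $\Lam$ is.\qed

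\subsection{Some examples}

\begin{examp}\label{exA}
Let $A$ be of type $A_{h-1}^{(1)}$. Then $\fa=\mathfrak{sl}_h$, the element $\bar E$ is the cyclic shift matrix, and $(X|X')=\operatorname{tr}(XX')/h$. The masses are $m_j=2\sin(j\pi/h)$. We have $H_y=\operatorname{diag}(d_j)$, where $j\in\mathbb Z/h\mathbb Z$, $d_{j+1}-d_j=y_j$ and $\sum_jd_j=0$.

The eigenvalues of $\lambda(\theta)$ are $2\cos(\theta+2\pi j/h)$, and the $k$ largest belong to $k$ consecutive Fourier modes. Hence $\la e^{H_y}v_k^\theta,v_k^\theta\ra$ is the Toeplitz determinant
$$
T_k(y)=\det\Bigl(\frac1h\sum_je^{d_j}e^{2\pi\ii(a-b)j/h}\Bigr)_{1\le a,b\le k},
$$
for every regular $\theta$. The sum of the $k$ largest eigenvalues has mean $\frac{2h}\pi\sin\frac{k\pi}h$. Taking second differences gives the mean of $h\,c_k(\theta)$, and we obtain
$$
\psi(y)=\frac8\pi\sin^2\frac\pi{2h}\ \sum_{k=1}^{h-1}\sin\frac{k\pi}h\,\log T_k(y).
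$$
At level one, Theorem \ref{thmB} is thus an explicit large deviation principle for the $h$-core of a Plancherel random partition of $n$.

For $h=2$ and $y=(s,-s)$, we get $\psi=\frac4\pi\log\cosh(s/2)$. So $\beta_0-\beta_1$ has the same large deviations as half the sum of $\frac4\pi\sqrt{\ell n}$ independent random signs.
\end{examp}

\begin{examp}
Let $A$ be of type $A_2^{(2)}$, with $a_{01}=-4$ and $a_{10}=-1$. Then $(a_0,a_1)=(2,1)$, $(a_0^\vee,a_1^\vee)=(1,2)$ and $m_1=\sqrt6$. Here $\fa=\mathfrak{sl}_3$, the element $\bar E$ is $\sqrt2$ times the cyclic shift, and $(X|X')=\operatorname{tr}(XX')/6$. For $y=(s,-2s)$ we have $H_y=\operatorname{diag}(-s,0,s)$. The calculation of Example \ref{exA} gives
$$
\psi(y)=\frac{\sqrt6}\pi\log\frac{1+2\cosh s}3 .
$$
Since $\kappa=2^{-1/3}$ and $y^\circ$ corresponds to $s=\frac13\log2$, Theorem \ref{thmC} becomes
$$
\dim\RR^\Lam(n)=n!\,\bigl(2^{-1/3}\ell\bigr)^n\Bigl(\frac{1+2^{1/3}+2^{-1/3}}3\Bigr)^{\sqrt{6\ell n}/\pi+o(\sqrt n)} .
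$$
\end{examp}

\end{document}
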